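\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{ques}{Question}[section]

\begin{document}
\title{\Large\bf Sharp connectivity bound for\\ rainbow connection number two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rainbow connection number $rc(G)$ is the least number of colors
with which the edges of $G$ can be colored so that each two vertices
are the ends of a path without a repeated color. Li and Liu
conjectured that $rc(G)\le\lceil n/k\rceil$ for $k$-connected graphs
of order $n$, and Caro et al.\ asked whether minimum degree $n/2$
forces $rc(G)\le2$. We prove that, for all sufficiently large $n$,
connectivity $n/2$ forces $rc(G)\le2$. This settles the conjecture for
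$k\ge n/2$ and large $n$, and answers the question for all large
graphs without a separator of fewer than $n/2$ vertices. The bound
$n/2$ cannot be replaced by $(n-1)/2$.
\end{abstract}

\section{Introduction}

We work with finite simple undirected graphs. A path in an
edge-colored graph is {\it rainbow} if its edges have pairwise
different colors. The {\it rainbow connection number} $rc(G)$,
introduced by Chartrand et al.\ \cite{char}, is the least number of
colors in an edge-coloring of $G$ that gives a rainbow path between
each two vertices. Broersma asked how $rc(G)$ depends on the
connectivity. For connectivity two the answer is known.

\begin{thm}\cite{ekst,liliu}
Every $2$-connected graph $G$ of order $n$ has
$rc(G)\le\lceil n/2\rceil$.
\end{thm}

Li and Liu proposed the following extension.

\begin{conj}\label{conj}\cite{liliu}
Every $k$-connected graph $G$ of order $n$ has
$rc(G)\le\lceil n/k\rceil$.
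\end{conj}

Li et al.\ \cite{five} obtained
$rc(G)\le(2+\varepsilon)n/k+23/\varepsilon^2$ for
$0<\varepsilon<1$. This bound is far from the conjectured one when
$k\ge n/2$, where only two colors are allowed. Deciding whether two
colors suffice is NP-complete in general \cite{chak}. A random
coloring gives the following sufficient condition.

\begin{thm}\cite{caro}
If $G$ has order $n$ and $\delta(G)\ge n/2+\log_2n$, then $rc(G)\le2$.
\end{thm}

\begin{ques}\label{ques}\cite{caro}
Does $\delta(G)\ge n/2$ imply $rc(G)\le2$?
\end{ques}

Bar\'at, Boyadzhiyska and Freschi \cite{bbf} call this a major open
problem of the area. They answer it for large graphs very close to a
balanced complete bipartite graph or to two disjoint cliques of equal
order, and they prove the next result.

\begin{thm}\cite{bbf}
Let $C\ge4$ and let $n$ be large. Suppose that non-adjacent vertices
of an $n$-vertex graph $G$ have degree sum at least $n-1+C$. Suppose
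also that $V(G)$ has a partition into two sets in which non-adjacent
vertices of the same set have at least $n^{8/(2C+1)}$ common
neighbors. Then $rc(G)\le2$.
\end{thm}

At the exact threshold there are two obstacles. Quadratically many
non-adjacent pairs may have just two common neighbors, and the pairs
with few common neighbors may form odd cycles. We overcome both for
graphs of connectivity at least $n/2$: {\it every such graph of
sufficiently large order $n$ has $rc(G)\le2$}
(Theorem~\ref{main}). We do not settle Conjecture~\ref{conj} for
$k<n/2$ or for small $n$, nor Question~\ref{ques} for all graphs.

The connectivity is used only to obtain Hall's condition with surplus
one (see \cite{lp}). This lets each pair with few common neighbors
claim an edge of its own. The difficulty is to leave enough freedom
for the other pairs. The graph of pairs with few common neighbors, and
the coloring derived from a bipartition of it, are used in
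\cite{bbf}. Treating induced paths of length two as an adjacency
relation on edges goes back to Gallai \cite{gallai}. The projection
onto a cube in Lemma~\ref{links} is in the spirit of Haussler's work
\cite{haus}.

We write $V=V(G)$ and $n=|V|$, and $N(B)$ is the set of vertices
outside $B$ with a neighbor in $B$. Logarithms have base $2$, and $n$
is always sufficiently large. Besides Hall's theorem we use two tail
bounds. If $X$ is a sum of independent indicators with mean $\mu$,
then $P(X\le\mu/2)\le e^{-\mu/8}$, and $P(X\ge2\nu)\le e^{-\nu/3}$ for
$\nu\ge\mu$ (Chernoff). If $X$ is a function of $r$ independent
variables, each of which can alter it by at most $b$, then
$P(X\le EX-a)\le\exp(-2a^2/(rb^2))$ (McDiarmid \cite{mcd}).

\section{Main results}

We begin with the terms used throughout the proof.

\begin{definition}
A {\it pair} $uv$ consists of two non-adjacent vertices, called
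{\it partners}. Put $S(uv)=N(u)\cap N(v)$. The {\it weight} of $uv$ is
$s(uv)=|S(uv)|$. For $w\in S(uv)$, the path $uwv$ is a {\it link} of
$uv$ with {\it middle} $w$. A $2$-edge-coloring {\it serves} a pair if
one of its links is rainbow. A pair is {\it light} if its weight is at
most $m=\lfloor n^{0.001}\rfloor$. The graph on $V$ formed by the
pairs of weight at most $t$ is denoted by $H_t$.
\end{definition}

We have to serve all pairs. The following condition will make this
possible:
\begin{equation}\tag{$*$}
\begin{gathered}
|N(u)\cap N(B)|>|B|\quad\text{for every vertex $u$ and}\\
\text{every nonempty set $B$ of light partners of $u$.}
\end{gathered}
\end{equation}

\begin{lem}\label{hall}
A graph of connectivity at least $n/2$ satisfies $(*)$.
\end{lem}

\begin{proof}
The set $N(B)$ separates $B$ from $u$. So $N(B)$ and $N(u)$ both have
at least $n/2$ elements, and both lie in $V\setminus(B\cup\{u\})$,
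which has $n-|B|-1$ elements.
\end{proof}

From now on, $G$ has minimum degree at least $n/2$ and satisfies
$(*)$. A vertex {\it splits} a pair if it is adjacent to exactly one
of its ends. Since $|N(u)\cup N(v)|\ge n-s(uv)$, at most $2s(uv)$
vertices fail to split $uv$. Define
\[
d(u,v)=\min\{|N(u)\triangle N(v)|,\ n-|N(u)\triangle N(v)|\}.
\]
This function satisfies the triangle inequality, and
$d(u,v)\le2s(uv)$ for each pair $uv$. Below, {\it distance} always
refers to $d$. For $\sigma:V\to\{0,1\}$, let $c_\sigma$ be the
coloring $c_\sigma(xy)=\sigma(x)+\sigma(y)\bmod2$. If
$\sigma(u)\ne\sigma(v)$, all links of $uv$ are rainbow under
$c_\sigma$.

The next lemma shows that a single odd cycle of pairs of small weight
restricts the whole graph.

\begin{lem}\label{balls}
Suppose that $H_t$ has an odd cycle, and let $r$ be a positive
integer. Then at most $8tr$ vertices lie within distance $r$ of any
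vertex $u$. In particular, $u$ lies in at most $16tr$ pairs of weight
at most $r$.
\end{lem}

\begin{proof}
Let the cycle be $x_0x_1\cdots x_{\ell-1}$, with indices modulo
$\ell$. Every vertex fails to split one of its pairs, so
$n\le2t\ell$. If $\ell<2r+2$, then $n\le8tr$ and we are done.

Otherwise, for $v\in V$ and $i\in\mathbb Z$, put $f_v(i)=(-1)^{i+1}$
if $vx_i$ is an edge, and $f_v(i)=(-1)^i$ if not. Then
$f_v(i+\ell)=-f_v(i)$, and $f_v(i)\ne f_v(i+1)$ exactly when $v$ fails
to split $x_ix_{i+1}$. The sum of $f_u$ over an interval of $2r+2$
integers is even. It changes by at most $2$ when the interval is
shifted by one, and it is negated after $\ell$ shifts. Hence it
vanishes on some interval $I$.

If $d(u,v)\le r$, then $f_v$ differs from $f_u$ or from $-f_u$ in at
most $r$ points of $I$. So $f_v$ takes both values on $I$, and $v$
fails to split one of $2r+1$ given pairs. There are at most
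$2t(2r+1)\le8tr$ such vertices.
\end{proof}

Both of our colorings end with the same random step. We start from a
$2$-edge-coloring and a family of edge sets, called {\it switches}.
For each switch, independently with probability $1/2$, we exchange the
two colors on it. A switch {\it changes} a link if it contains exactly
one of its edges. The {\it rank} of a pair is the rank over
$\mathbb F_2$ of the matrix that records which switches change which
of its links.

\begin{lem}\label{rank}
With positive probability, all pairs of rank at least $3\log n$ are
served.
\end{lem}

\begin{proof}
Such a pair is not served only if the random bits solve a linear
system of rank at least $3\log n$. This has probability at most
$n^{-3}$.
\end{proof}

Put $L_0=\lceil\log^{1000}n\rceil$. The next two lemmas concern the
case in which $H_{L_0}$ is bipartite. Let $L$ be the largest integer
not exceeding $n^{0.9}$ for which $H_L$ is bipartite, and let
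$\sigma:V\to\{0,1\}$ be a bipartition of $H_L$. Note that
$\log n\le L^{0.001}$. Put $t=\lceil\log^3n\rceil$, and call a pair
{\it tiny} if its weight is at most $t$. Each vertex has at most
$\Delta=L^{1.12}$ tiny partners. This is trivial if
$L=\lfloor n^{0.9}\rfloor$, and otherwise it follows from
Lemma~\ref{balls} applied to $H_{L+1}$.

\begin{definition}
Suppose that each vertex $u$ has an injective map $\varphi_u$, defined
on some of its tiny partners, with $\varphi_u(v)\in S(uv)$. The links
$u\,\varphi_u(v)\,v$ are called {\it chosen}. We say that $u$
{\it drops} a tiny partner $v$ if $\varphi_u(v)$ is undefined. A tiny
pair is {\it fragile} if it has exactly one chosen link. An edge is
{\it loose} if it lies on no chosen link of a fragile pair.
\end{definition}

\begin{lem}\label{links}
If $H_{L_0}$ is bipartite, the maps $\varphi_u$ can be chosen so that:
\begin{enumerate}
\item[(a)] every tiny pair has a chosen link, and each vertex drops at
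most one vertex;
\item[(b)] a sequence of distinct vertices, each dropping the next,
has at most $3\log n$ terms;
\item[(c)] whenever $s(uv)>L$, the edge $uw$ is loose for at least
$L^{0.99}$ vertices $w\in S(uv)$.
\end{enumerate}
\end{lem}

\begin{proof}
By $(*)$ and Hall's theorem, each vertex $u$ has such a map $\psi_u$
defined on all its tiny partners. It also has one that misses any one
prescribed value. Call a tiny pair $uv$ {\it doubled} if
$\psi_u(v)=\psi_v(u)$, and call this vertex its middle. Doubled pairs
with a common end have different middles.

\medskip\noindent{\bf Step 1.} {\it Owners.}
We claim that any $p$ vertices span at most $8tp\log n$ doubled pairs.
Suppose they span more. Let $x_v\in\mathbb F_2^V$ be the indicator of
$N(v)$ plus the constant $\sigma(v)$. For a tiny pair $uv$, the
vectors $x_u$ and $x_v$ differ exactly at the vertices that fail to
split $uv$. There are at most $2t$ of these.

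Retain each coordinate with probability $1/(4t)$. For a doubled pair
$uv$, with probability at least $1/(8t)$ its middle is the only
retained coordinate in which $x_u$ and $x_v$ differ. So for some
choice more than $p\log n$ of our pairs have this property, and they
contain a graph of minimum degree greater than $\log n$. The projected
vectors of its vertices form a subgraph of a cube of minimum degree
greater than $\log n$. Such a subgraph has more than $n$ vertices, a
contradiction.

Put $D=\lceil16t\log n\rceil$. By repeatedly deleting a vertex of
least degree, we can give each doubled pair to one of its ends, its
{\it owner}, so that no vertex owns more than $D$ pairs.

\medskip\noindent{\bf Step 2.} {\it Variants.}
For each tiny pair choose one end at random as its {\it keeper}. Let
$w$ own the pair $wv_0$ with middle $u$. Take a map $\chi$ like
$\psi_w$ that misses $u$, and put $v_{i+1}=\psi_w^{-1}(\chi(v_i))$ for
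as long as this is defined. The vertices $v_i$ are distinct. Call
$v_i$ {\it irregular} if $\psi_{v_i}(w)\ne u$; the vertex $v_0$ is not
irregular.

Now alter $\psi_w$ by reassigning $v_0,v_1,\dots$ in turn to
$\chi(v_0),\chi(v_1),\dots$. If we reach an irregular $v_j$ that is
the keeper of $wv_j$, we drop $v_j$ and stop. The resulting map is the
{\it variant} of $\psi_w$ for $wv_0$. It is injective, it misses $u$,
and it is defined at $v_0$. With probability at least $1-n^{-3}$ it
reassigns at most $3\log n$ irregular vertices. Fix the keepers so
that this holds for all of the at most $nD$ variants.

\medskip\noindent{\bf Step 3.} {\it The random choice.}
Independently for each $w$, let $\varphi_w$ be each of the variants of
$\psi_w$ with probability $1/(2D)$, and let $\varphi_w=\psi_w$
otherwise. The keeper of a pair never drops the other end, so (a)
holds. Each vertex drops something with probability at most $1/2$.
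Revealing the choices along a sequence, we see that (b) holds with
probability $1-o(1)$.

For (c), fix $A\subseteq S(uv)$ with $|A|=L$, and condition on
$\varphi_u$. For $w\in A$, the edge $uw$ fails to be loose only if one
of the following holds for some $y$:
\begin{enumerate}
\item[(i)] $u$ drops $y$, and $\varphi_y(u)=w$;
\item[(ii)] $\varphi_u(y)=w$, and $\varphi_y(u)$ is undefined or
equals $w$;
\item[(iii)] $w$ drops $y$, and $\varphi_y(w)=u$;
\item[(iv)] $\varphi_w(y)=u$, and $\varphi_y(w)$ is undefined or
equals $u$.
\end{enumerate}
At most one $w$ satisfies (i). In (ii), the vertex $y$ is determined
by $w$. If $\psi_y(u)\ne w$, the choice $\varphi_y=\psi_y$ excludes
(ii). If $\psi_y(u)=w$, then either $uy$ is doubled or $y$ is an
irregular vertex reassigned by $u$. Hence, with at most $D+3\log n$
exceptions for $w$, the pair $uy$ is owned by $y$, and the
corresponding variant at $y$ excludes (ii).

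Next we exclude (iii) and (iv). If $\psi_w$ misses $u$, take
$\varphi_w=\psi_w$. Otherwise let $\psi_w(y_0)=u$.
\begin{itemize}
\item If $wy_0$ is not doubled, take $\varphi_w=\psi_w$ and
$\varphi_{y_0}=\psi_{y_0}$.
\item If $y_0$ owns $wy_0$, take $\varphi_w=\psi_w$ and the variant
for this pair at $y_0$.
\item If $w$ owns $wy_0$, take the variant for this pair at $w$. If it
drops a vertex $y_1$, also take $\varphi_{y_1}=\psi_{y_1}$, and recall
that $y_1$ is irregular.
\end{itemize}
These prescriptions concern $w$, one neighbor of $w$ other than $u$,
and one partner of $w$. They hold together with probability at least
$1/(8D^2)$. So the number $X$ of $w\in A$ with $uw$ loose has mean at
least $L/(9D^2)$.

By (i)--(iv), $X$ depends only on the choices of the following
vertices: those in $A$, those that $\varphi_u$ drops or maps into $A$,
and those that some possible $\varphi_w$ with $w\in A$ drops or maps
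to $u$. There are at most $(2D+5)L$ of them. Altering $\varphi_y$
affects only the vertices $w=y$ and $w=\varphi_u(y)$, and the old and
new values of $\varphi_y(u)$, of $\varphi_y^{-1}(u)$, and of the
vertex dropped by $y$. So it alters $X$ by at most $8$. By McDiarmid's
inequality, $X\ge L/(10D^2)\ge L^{0.99}$ with probability at least
$1-n^{-3}$. A union bound completes the proof.
\end{proof}

\begin{lem}\label{bip}
If $H_{L_0}$ is bipartite, then $rc(G)\le2$.
\end{lem}

\begin{proof}
Take the maps of Lemma~\ref{links}. We start from $c_\sigma$, under
which every link of every pair of weight at most $L$ is rainbow, and
construct switches.

\medskip\noindent{\bf Step 1.} {\it Moves.}
For $u\in V$, let $T_u$ be the digraph on $N(u)$ with an arc $x\to y$
whenever $\varphi_x(y)=u$. Its out-degrees are at most one, and its
arcs represent the chosen links with middle $u$. Let $R_u$ be the set
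of middles of the chosen links with end $u$, so that
$|R_u|\le2\Delta$. A vertex of $T_u$ is {\it free} if it lies on no
directed cycle and cannot be reached from $R_u$. In particular a free
vertex is not in $R_u$, and its in-neighbors are free.

For $w\in N(u)$, let $M(u,w)$ consist of $w$ and all vertices with a
directed path to $w$ whose vertices other than $w$ are free. Let
$[u,w]$ be the edge set $\{ux:x\in M(u,w)\}$, and call $u$ its
{\it center}. The only chosen links that $[u,w]$ can change are those
given by the arc leaving $w$, those given by arcs entering $w$ from
non-free vertices, and those of the form $uwy$. All of them contain
$uw$. Consequently each chosen link is changed by at most four sets
$[u,w]$, and each $[u,w]$ changes at most one chosen link of any pair.

Let $\beta(w)$ be the number of chosen links changed by $[u,w]$, and
let $b(w)$ be the number of non-free in-neighbors of $w$. Delete the
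arcs on cycles. The non-free vertices then form a rooted forest whose
non-root leaves lie in $R_u$. Hence $\sum_w\max\{b(w)-2,0\}\le|R_u|$,
and so $\sum_w\max\{\beta(w)-3,0\}\le4\Delta$. Put
$\alpha=\lceil L^{0.14}\rceil$. For each $u$, at most $5L^{0.98}$
vertices $w$ have $\beta(w)>\alpha$.

Call $[u,w]$ a {\it small move} if $w$ is free and no arc leaving $w$
belongs to a fragile pair. Call it a {\it large move} if $w$ is not
free, $uw$ is loose and $\beta(w)\le\alpha$. No move changes the
chosen link of a fragile pair. A small move changes at most one chosen
link, and this link has middle $u$.

Two moves {\it conflict} if they change different chosen links of the
same pair. A small move conflicts with at most $4$ moves, and a large
one with at most $4\alpha$. We also need the following fact:
\begin{equation}\label{four}
\text{any move conflicts with at most four small moves with a given
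center.}
\end{equation}
Indeed, let the move be $[x,y]$ and let the center be $u$. If a pair
$xv$ has two chosen links, with middles $y$ and $u$, then
$\varphi_x(v)\in\{y,u\}$. So there are at most two such pairs.
Likewise there are at most two pairs $yv$ with middles $x$ and $u$.
Each of these pairs accounts for at most one small move with center
$u$.

\medskip\noindent{\bf Step 2.} {\it Switches.}
Independently select each small move with probability $1/10$, and each
large move with probability $1/(10\alpha)$. Keep a selected large move
if no conflicting large move is selected. Keep a selected small move
if no conflicting move is selected. A small move is kept with
probability at least $1/20$, and any move with probability at least
$1/(20\alpha)$.

The kept moves are our switches. No two of them conflict, so each tiny
pair has a chosen link changed by no switch, and is served. By
Lemma~\ref{rank}, it remains to show the following for any other pair
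$uv$. With probability $1-O(n^{-3})$, either $uv$ has rank at least
$3\log n$, or it has a rainbow link changed by no switch.

Observe that the moves $[u,w]$ with $w\in S(uv)$ give independent
columns in the matrix of $uv$. Indeed, $[u,w]$ changes $uwv$, and it
changes another link $uxv$ only if $x$ is free and has a directed path
to $w$. This relation is acyclic.

\medskip\noindent{\bf Case 1.} $s(uv)>L$.

By Lemma~\ref{links}(c) and Step 1, at least $L^{0.99}/2$ of the sets
$[u,w]$ with $w\in S(uv)$ are moves. Among them we can find
$L^{0.99}/(2(4\alpha+1)^2)$ whose closed neighborhoods in the conflict
graph are disjoint. These are kept independently, and the expected
number kept is at least $L^{1/2}$. Chernoff's bound gives the required
rank.

\medskip\noindent{\bf Case 2.} $t<s(uv)\le L$.

Let $Y_u$ be the set of $w\in S(uv)$ that are free in $T_u$ and lie in
$M(u,y)$ for some move $[u,y]$. Define $Y_v$ in the same way.

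\medskip\noindent{\bf Subcase 2.1.} $|Y_u|,|Y_v|<t/3$.

All links of $uv$ are initially rainbow, so we may assume that each is
changed by a switch. A switch that changes $uwv$ has center $w$, $u$
or $v$. If $w\notin Y_u\cup Y_v$, this switch has center $w$ or is one
of $[u,w]$ and $[v,w]$. One of these three possibilities therefore
occurs for at least $t/9$ vertices $w$. A switch with center $w$
changes no other link of $uv$. By this and the observation above, the
rank is at least $t/9\ge3\log n$.

\medskip\noindent{\bf Subcase 2.2.} $|Y_u|\ge t/3$ (the case of $Y_v$
is symmetric).

For $w\in Y_u$, follow the arcs of $T_u$ from $w$ for as long as they
belong to fragile pairs. Let $w^*$ be the last vertex reached. Then
$[u,w^*]$ is a small move. To see this, let $w\in M(u,y)$ for a move
$[u,y]$. If this move is small, we stop at or before $y$. If it is
large, we stop before $y$, because $uy$ is loose.

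Suppose that an arc $x\to x'$ belongs to a fragile pair and $x$ is
free. The arc is not on a $2$-cycle, so $x'$ drops $x$. By
Lemma~\ref{links}(a) and (b), at most $3\log n$ vertices $w$ therefore
have the same $w^*$. This gives at least $(\log^2n)/9$ different small
moves $[u,w^*]$. Choose one $w$ for each. The move $[u,w^*]$ changes
$uwv$, and any other small move $[u,y]$ changing $uwv$ has $y$ beyond
$w^*$ on the directed path from $w$. So their columns are independent.

Whether one of these moves is kept depends on at most five selections.
By (\ref{four}), each selection matters for at most five of the moves.
Hence a subfamily containing at least $1/25$ of them is kept
independently. Chernoff's bound again gives the required rank.
\end{proof}

The next two lemmas concern the case in which $H_{L_0}$ is not
bipartite. Put $\Lambda=16L_0$. By Lemma~\ref{balls}, at most
$\Lambda r/2$ vertices lie within distance $r$ of any vertex, and each
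vertex lies in at most $\Lambda r$ pairs of weight at most $r$.

For each $u$, fix a set $P_u\subseteq N(u)$ with $|P_u|\le2\Lambda m$
such that
\begin{equation}\label{Pu}
|P_u\cap N(B)|>|B|\quad\text{for every nonempty set $B$ of light
partners of $u$.}
\end{equation}
To obtain it, match the light partners of $u$ to distinct common
neighbors. By $(*)$, Hall's condition survives if one partner is
duplicated. An augmenting path then gives a matching that uses just
one more vertex. Let $P_u$ consist of the matched vertices and these
extra vertices, one for each partner. Put
\[
m'=5\Lambda m,\quad c=5000,\quad
\lambda=\lceil\Lambda\log^7n\rceil,\quad
q=\lceil4\Lambda\log^3n\rceil(\Lambda\lambda^c+1).
\]
Note that $\Lambda$, $\lambda$ and $q$ are $n^{o(1)}$.

We now find a sparse set $Z$ whose vertices will be the middles for
the pairs that are not light.

\begin{lem}\label{Z}
If $H_{L_0}$ is not bipartite, there are a set $Z\subseteq V$ and
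numbers $\theta(z)\le\lambda^c$ for $z\in Z$ with the following
properties. Call a pair $zv$ with $z\in Z$ {\it short} if
$s(zv)\le\theta(z)$, and let $U$ be the set of ends $v$ of such pairs.
\begin{enumerate}
\item[(a)] $Z\cap U=\emptyset$, and each vertex of $U$ lies in exactly
one short pair. At most $q$ vertices of $Z\cup U$ lie within distance
$2m$ of any vertex.
\item[(b)] If $s(uv)>m$, then $S(uv)$ contains at least $\log^2n$
vertices of $Z$. If $s(uv)>m'$, they can be taken outside
$P_u\cup P_v$.
\item[(c)] If $s(uv)>q+c+1$, then $|S(uv)\setminus Z|>q+1$.
\item[(d)] Some vertices $w\notin Z\cup U$ can be given a vertex
$\zeta(w)\in P_w\cap Z$, each value being used at most $\Lambda m^2$
times, so that the following holds. If $z\in Z$ and the pair $zv$ is
light but not short, then at least $\log^2n$ vertices $w\in S(zv)$
satisfy $w\in Z$, $z\notin P_w$ or $z=\zeta(w)$.
\end{enumerate}
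\end{lem}

\begin{proof}
Define a digraph $Q$ on $V$. For $z'\ne z$, let $z\to z'$ if there are
a pair $zv$ of weight at most $\lambda^{c+1}$ and a vertex
$w\in S(zv)$ such that $wz'$ is a pair of weight at most $\lambda^c$.
The out-degrees of $Q$ are $n^{o(1)}$. Two distinct vertices
{\it clash} if their distance is at most $4\lambda^c$, or if they lie
on a common directed cycle of $Q$ of length at most $c$. Each vertex
clashes with $n^{o(1)}$ others.

Put each vertex in $Z_0$ independently with probability
$\rho=(\log^3n)/m$. Let $Z$ consist of the vertices of $Z_0$ that
clash with no other vertex of $Z_0$. A prescribed set of size
$n^{o(1)}$ contains more than $c$ vertices of $Z_0$ with probability
at most $n^{-4}$. We use this for $O(n^2)$ sets, so with probability
$1-o(1)$ each of them contains at most $c$. Prescribing $q+c+2$ common
neighbors for each pair that has so many gives (c).

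By Chernoff's bound we may also assume that each $P_u$, and each ball
of radius $3m$, contains at most $4\Lambda\log^3n$ vertices of $Z_0$.
The expected number of directed paths with $c+1$ vertices in $Q[Z_0]$
is at most $n^{1+o(1)}\rho^{c+1}=o(1)$, so we may assume there are
none. Then $Q[Z]$ is acyclic. Let $h(z)<c$ be the length of a longest
directed path from $z$ in $Q[Z]$, and put
$\theta(z)=\lambda^{h(z)+1}$.

No two vertices of $Z$ clash, which gives the first sentence of (a).
Each $z\in Z$ has at most $\Lambda\lambda^c$ short pairs, and their
other ends lie within distance $m$ of $z$. This gives the second
sentence.

For (b), prescribe a set $A\subseteq S(uv)$ of size $m$, outside
$P_u\cup P_v$ if $s(uv)>m'$. With probability at least $1-n^{-4}$ we
have $|A\cap Z_0|\ge(\log^3n)/2$. The probability that $Z_0$ contains
$c$ disjoint clashing couples, each meeting $A$, is at most
$(mn^{o(1)}\rho^2)^c\le n^{-4}$. Also, we may assume that each vertex
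clashes with at most $c$ vertices of $Z_0$. Hence at most $2c(c+1)$
vertices of $A\cap Z_0$ are outside $Z$, and (b) follows.

Now let $z\in Z$, and let $zv$ be light but not short. We claim that
$|S(zv)\setminus U|\ge\lambda/2$.

Suppose first that $s(zv)\le\lambda^{c+1}$. A vertex of $S(zv)\cap U$
forms a short pair with some $z'\in Z$. Here $z'\ne z$, since that
vertex is adjacent to $z$. So $z\to z'$, and
$\theta(z')\le\theta(z)/\lambda$. There are at most $c$ such $z'$.
Therefore $|S(zv)\cap U|\le c\Lambda\theta(z)/\lambda\le\theta(z)/2$,
and the claim follows.

If $s(zv)>\lambda^{c+1}$, prescribe $\lambda^{c+1}$ vertices of
$S(zv)$. At most $c$ vertices of $Z$ form a pair of weight at most
$\lambda^c$ with one of them. So at most
$c\Lambda\lambda^c\le\lambda^{c+1}/2$ of them lie in $U$. This proves
the claim.

Fix $Z$. For $w\notin Z\cup U$, consider the vertices
$z\in P_w\cap Z$ such that $w\in S(zv)$ for some light pair $zv$. If
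there are any, choose $\zeta(w)$ uniformly among them, independently
for different $w$. Each value is used at most $\Lambda m^2$ times. For
a pair $zv$ as in (d), each $w\in S(zv)\setminus U$ meets the
requirement with probability at least $1/(4\Lambda\log^3n)$. The
expected number of these $w$ is at least $(\log^4n)/8$, so Chernoff's
bound gives (d).
\end{proof}

\begin{lem}\label{nonbip}
If $H_{L_0}$ is not bipartite, then $rc(G)\le2$.
\end{lem}

\begin{proof}
Take $Z$, $U$ and $\zeta$ from Lemma~\ref{Z}. Let $\mathcal F$ consist
of the short pairs and the light pairs with no end in $Z$. We regard
subsets of $\mathcal F$ as graphs on $V$.

The {\it resources} are the edges of $G$ together with one
{\it token} for each $z\in Z$. Let $uv\in\mathcal F$, $u\notin Z$ and
$w\in S(uv)$. The pair $uv$ is {\it offered through $u$}
\begin{itemize}
\item the token of $w$, if $w=\zeta(u)$;
\item the edge $uw$, if $w\ne\zeta(u)$ and either $w\notin Z$ or
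$w\in P_u$.
\end{itemize}
A pair that takes either offer {\it claims} the edge $uw$ and
{\it points} to the edge $vw$. Pairs that take different resources
claim different edges. Let $\mathcal R(F)$ be the set of resources
offered to the pairs of $F\subseteq\mathcal F$.

\medskip\noindent{\bf Step 1.} {\it We have $|\mathcal R(F)|\ge|F|$.
If $F$ contains a path with at least $n^{0.01}$ vertices, then
$|\mathcal R(F)|\ge|F|+n^{0.006}$.}

Let $u\notin Z$ lie in a pair of $F$. Let $B_u$ be its set of
neighbors in $F$, and let $a_u$ be the number of edges offered through
$u$ to the pairs of $F$. Put $\epsilon_u=1$ if $u$ lies in a short
pair of $F$, and $\epsilon_u=0$ otherwise. Put
$g_u=a_u-|B_u|-\epsilon_u$. By (\ref{Pu}), $a_u\ge|B_u|$, with strict
inequality unless a token is offered through $u$. No token is offered
through a vertex of $U$, so $g_u\ge0$ in all cases.

We have $\sum_u(|B_u|+\epsilon_u)=2|F|$, and an edge is offered
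through at most two vertices. Hence
\[
|\mathcal R(F)|-|F|\ge\tfrac12\sum_ug_u+
(\text{number of tokens in }\mathcal R(F)).
\]
This proves the first assertion. Call $u$ {\it rich} if $g_u\ge1$ or a
token is offered through $u$ to a pair of $F$. Every vertex outside
$Z\cup U$ that lies in a pair of $F$ is rich. By Lemma~\ref{Z}(d), the
right side above is at least the number of rich vertices divided by
$\Lambda m^2$.

Every path in $F$ with $q+1$ vertices has a vertex that is rich or has
a rich neighbor in $F$. Suppose not. Then its vertices and their
neighbors in $F$ all lie in $Z\cup U$. For a vertex $u\in U$ on the
path, Lemma~\ref{Z}(a) gives $|B_u|\le q$, and so $a_u\le q+1$. By
Lemma~\ref{Z}(c), each pair of $F$ at $u$ has weight at most $q+c+1$.
Every pair on the path has an end in $U$. So all $q+1$ vertices lie
within distance $2q(q+c+1)\le2m$ of the first one, contrary to
Lemma~\ref{Z}(a).

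A path with at least $n^{0.01}$ vertices contains $n^{0.01-o(1)}$
disjoint subpaths with $q+1$ vertices. A rich vertex accounts for at
most $\Lambda m+1$ of them. This proves the second assertion.

\medskip\noindent{\bf Step 2.} {\it Distributing the resources.}

For a vertex $x$, let $X(x)$ be the set of ends of the pairs of weight
at most $m'$ that $x$ fails to split. We choose $x_1,\dots,x_{10}$ so
that each fails to split at most $3\Lambda m'^2$ such pairs, and so
that any two of the sets $X(x_i)$ are at distance more than
$n^{0.02}$.

This can be done one vertex at a time. A random vertex fails to split
a given pair of weight at most $m'$ with probability at most $2m'/n$.
There are at most $\Lambda m'n/2$ such pairs, so the first requirement
holds with probability at least $2/3$. At most $n^{0.03}$ of the pairs
have an end within distance $n^{0.02}$ of an earlier set $X(x_i)$. So
the second requirement holds with probability $1-o(1)$.

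Let $F_0$ be the set of pairs in $\mathcal F$ that some $x_i$ fails to
split. Choose $F_1$ with $F_0\subseteq F_1\subseteq\mathcal F$ so that
$|\mathcal R(F_1)|-|F_1|$ is least. This quantity is at most
$|\mathcal R(F_0)|\le2m|F_0|\le n^{0.004}$. By Step 1, $F_1$ has no
path with $n^{0.01}$ vertices. So two vertices in one component of
$F_1$ are at distance at most $n^{0.02}$, and
\begin{equation}\label{one}
\text{each component of $F_1$ meets at most one of the sets $X(x_i)$.}
\end{equation}

By Step 1 and Hall's theorem, the pairs of $F_1$ can take distinct
resources. The choice of $F_1$ gives
$|\mathcal R(F)\setminus\mathcal R(F_1)|\ge|F|$ for every
$F\subseteq\mathcal F\setminus F_1$. So the remaining pairs can take
distinct resources outside $\mathcal R(F_1)$.

Let $J$ be the digraph on $E(G)$ with one arc for each pair of
$\mathcal F$, going from the edge it claims to the edge it points to.
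Its out-degrees are at most one. Each component of $J$ therefore has a
unique {\it terminal}, which is an unclaimed edge or a directed cycle.
The definition of the offers gives two further properties.
\begin{enumerate}
\item[(J1)] An arc leaving an edge incident with $z\in Z$ enters an
edge incident with $z$. An edge with both ends in $Z$ is unclaimed.
\item[(J2)] If an arc belongs to a pair of $F_1$ that is not short,
then the next arc, if there is one, belongs to $F_1$.
\end{enumerate}
For (J2), let the pair be $uv$ and let it point to $vw$. The resource
needed to claim $vw$ is offered to $uv$ through $v$. So it lies in
$\mathcal R(F_1)$.

\medskip\noindent{\bf Step 3.} {\it The underlying graph of $J$ is
bipartite. If $s(uv)\le m'$ and the two edges of a link $uwv$ lie in
one component of $J$, then they lie on opposite sides of it.}

The arc of a short pair $zy$ goes from an edge not incident with $z$
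to an edge incident with $z$. By (J1), it lies on no directed cycle.
Moreover, on a directed path through this arc, any later arc of a
short pair enters an edge with both ends in $Z$, and is the last arc.
By (J2), the arcs of $F_1$ on a directed path thus form at most two
runs of consecutive arcs. On a directed cycle, either all arcs belong
to $F_1$ or none do.

Along an arc, one end of the current edge is replaced by its partner.
So the pairs of a run, or of a cycle all of whose arcs belong to
$F_1$, lie in at most two components of $F_1$. Pairs in
$\mathcal F\setminus F_1$ are split by every $x_i$. By (\ref{one}),
for each directed cycle some $x_i$ splits all of its pairs. Let
$\sigma$ be the indicator of $N(x_i)$. Then $c_\sigma$ alternates
along the cycle, so the cycle is even. This proves the first
assertion.

For the second, take directed paths from $uw$ and $vw$ to a common
end. Their pairs in $F_1$ lie in at most eight components of $F_1$.
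The pair $uv$ is split by all but at most one of the $x_i$, since the
sets $X(x_i)$ are disjoint. Hence some $x_i$ splits $uv$ and all pairs
on both paths. The corresponding coloring $c_\sigma$ alternates along
both paths and differs on $uw$ and $vw$. So the total length of the
two paths is odd, as required.

\medskip\noindent{\bf Step 4.} {\it The coloring.}

Color $E(G)$ by a bipartition of $J$, and use the components of $J$ as
switches. All pairs of $\mathcal F$ are then served. By Step 3, so is
every pair of weight at most $m'$ with a link inside one component.

Let $uv$ be any other pair. Its links with edges in different
components form a multigraph on the components of $J$. The rank of
$uv$ is at least half the number of non-isolated vertices of this
multigraph. By Lemma~\ref{rank}, it suffices to find $\log^2n-1$ such
vertices.

\medskip\noindent{\bf Case 1.} $s(uv)>m$.

Take $\log^2n$ or more vertices $z\in S(uv)\cap Z$ as in
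Lemma~\ref{Z}(b). For each of them, $uz$ and $vz$ lie in different
components. If $s(uv)\le m'$, this holds by the choice of $uv$. If
$s(uv)>m'$, it holds because both edges are unclaimed. By (J1), the
terminals of both components consist of edges incident with $z$. A
component has this property for at most two vertices $z$. So these
links meet at least $\log^2n$ components.

\medskip\noindent{\bf Case 2.} $s(uv)\le m$.

Since $uv\notin\mathcal F$, we may assume that $u\in Z$, and the pair
is not short. Take the vertices $w\in S(uv)$ given by
Lemma~\ref{Z}(d). Each of the edges $uw$ can be claimed only by means
of the token of $u$. So all but at most one of them are unclaimed, and
these lie in different components. In each case $vw$ is in another
component than $uw$, by the choice of $uv$. This gives the required
components.
\end{proof}

Lemmas~\ref{bip} and~\ref{nonbip} together give the following answer
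to Question~\ref{ques} under condition $(*)$.

\begin{thm}\label{general}
Let $G$ be a graph of sufficiently large order $n$ with
$\delta(G)\ge n/2$. If $G$ satisfies $(*)$, then $rc(G)\le2$.
\end{thm}

Combining this with Lemma~\ref{hall}, we obtain our main result.

\begin{thm}\label{main}
There is an $n_0$ such that every $k$-connected graph $G$ of order
$n\ge n_0$ with $k\ge n/2$ satisfies $rc(G)\le2=\lceil n/k\rceil$.
The condition $k\ge n/2$ is best possible whenever
$n\not\equiv3\pmod4$.
\end{thm}

\begin{proof}
Only sharpness remains. For even $n$, split a clique of order $n-2$
into two equal halves, and join one new vertex to each half. This
graph is $(n/2-1)$-connected and has diameter $3$.

For $n=4r+1$ we use an example from \cite{bbf}, the $r$-th power of
the cycle $C_n$. It is $2r$-connected. Its edges of length $r$ form an
odd cycle, so in any $2$-edge-coloring two consecutive ones have the
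same color. They form the only link between their outer ends, which is
therefore an unserved pair.
\end{proof}

By Theorem~\ref{general} and the proof of Lemma~\ref{hall}, a large
counterexample to Question~\ref{ques} would have to contain a vertex
$u$ and a nonempty set $B$ of light partners of $u$ with
$|N(B)|<n/2$. Such sets do occur at minimum degree $n/2$. For
instance, replace each vertex in the last example by two adjacent
copies. Our counting has no surplus in that graph, so the full
question needs a further idea. The value of $n_0$ given by our proof
is very large, and we expect that it is not needed.

\begin{conj}
Theorem~\ref{main} holds with no lower bound on $n$.
\end{conj}

\begin{thebibliography}{99}

\bibitem{bbf} J. Bar\'at, S. Boyadzhiyska, A. Freschi, Rainbow
connecting $2$-colorings of super-Dirac graphs, arXiv:2609.11437.

\bibitem{caro} Y. Caro, A. Lev, Y. Roditty, Z. Tuza, R. Yuster, On
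rainbow connection, Electron. J. Combin. 15 (2008), R57.

\bibitem{chak} S. Chakraborty, E. Fischer, A. Matsliah, R. Yuster,
Hardness and algorithms for rainbow connection, J. Comb. Optim. 21
(2011), 330--347.

\bibitem{char} G. Chartrand, G.L. Johns, K.A. McKeon, P. Zhang,
Rainbow connection in graphs, Math. Bohem. 133 (2008), 85--98.

\bibitem{ekst} J. Ekstein, P. Holub, T. Kaiser, M. Koch, S. Matos
Camacho, Z. Ryj\'a\v{c}ek, I. Schiermeyer, The rainbow connection
number of $2$-connected graphs, arXiv:1110.5736.

\bibitem{gallai} T. Gallai, Transitiv orientierbare Graphen, Acta
Math. Acad. Sci. Hungar. 18 (1967), 25--66.

\bibitem{haus} D. Haussler, Sphere packing numbers for subsets of the
Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension, J.
Combin. Theory Ser. A 69 (1995), 217--232.

\bibitem{liliu} X. Li, S. Liu, Sharp upper bound for the rainbow
connection numbers of $2$-connected graphs, arXiv:1105.4210.

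\bibitem{five} X. Li, S. Liu, L.S. Chandran, R. Mathew, D.
Rajendraprasad, Rainbow connection number and connectivity, Electron.
J. Combin. 19 (2012), P20.

\bibitem{lp} L. Lov\'asz, M.D. Plummer, Matching Theory,
North-Holland, 1986.

\bibitem{mcd} C. McDiarmid, On the method of bounded differences, in:
Surveys in Combinatorics 1989, Cambridge Univ. Press, 148--188.

\end{thebibliography}
\end{document}
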